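\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Tight Stabilization Bounds for Weighted Minority Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a weighted minority process with proportional switching, a node may change its color when at least a $\frac{1+\lambda}{2}$ fraction of its weighted neighborhood has the same color. Papp and Wattenhofer showed that for every $\lambda<1$, stabilization can take $2^{\Theta(n)}$ steps, however the switches are scheduled. For two colors, we determine when this happens and how the exponent depends on $\lambda$. In graphs of maximum degree $\Delta$, exponential stabilization time is possible if and only if $\lambda<\frac{\Delta-3}{\Delta-1}$. Otherwise, every sequential process ends within $3n(n+1)$ steps. Throughout the exponential range, the worst case is $\exp(\Theta((1-\lambda)^2n))$ up to a polynomial factor, for node weights and for edge weights. For edge weights we also find the leading constant: the exponent is $(\frac12+o(1))(1-\lambda)^2n$ as $\lambda\to1$. The upper bounds hold for adversarial sequential schedules, and the lower bounds hold for every sequential or concurrent schedule.
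\end{abstract}

\section{Introduction}

Consider a weighted graph whose nodes are black or white, and call an edge a conflict if its endpoints have the same color. In a minority process, nodes keep changing their color in order to reduce the weight of their conflicts. The process is a basic model of anti-coordination, such as the choice of frequencies by interfering wireless devices. Its stabilization time is the number of steps until no node is willing to change.

If a change is costly, then a node only makes it for a substantial gain. Papp and Wattenhofer \cite{PW} model this by the proportional switching rule: for a parameter $\lambda\in(0,1)$, a node may only switch if this reduces the weight of its conflicts by a factor of at least $\Lambda=\frac{1+\lambda}{1-\lambda}$. Their main theorem states that for every $\lambda$, there are sparse graphs on which every schedule needs $2^{\Theta(n)}$ steps.

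This leaves open how much a strict rule speeds up the process. The degrees in their construction grow with $\Lambda$. Moreover, already in its adversarial version, a level spends $\Theta(\Lambda^2)$ nodes to multiply the number of switches by $1+\Theta(1/\Lambda)$, which gives an exponent of order $(1-\lambda)^3n$. The accompanying upper bound is $2^n$ for every $\lambda$.

We close both gaps. Our first contribution is an exact degree threshold. If the maximum degree is at most $\Lambda+2$, then every sequential process stabilizes in $O(n^2)$ steps. For any larger degree bound, there are node-weighted graphs on which every schedule is exponentially long. For instance, maximum degree $4$ allows exponential time precisely when $\lambda<\frac13$.

Our second contribution is the exponent. Above the threshold it is $\Theta((1-\lambda)^2n)$, with absolute implied constants. For edge-weighted graphs, the worst-case stabilization time is
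\[
\exp\Big(\big(\tfrac12+o(1)\big)(1-\lambda)^2\,n+O(\log n)\Big),
\]
where the $o(1)$ term tends to $0$ as $\lambda\to1$, uniformly in $n$. The upper bound allows arbitrary degrees and an adversarial schedule. The lower bound uses the smallest possible degree, and holds even for a benevolent scheduler who may switch many nodes at once. Hence, above the threshold, neither the degree nor the scheduler affects the leading term.

\section{Related Work}

The closest work is \cite{PW}, from which we take the models, the switching rule, and the notions of follower and fixed nodes. Exponential lower bounds for weighted majority processes appear in \cite{KPW}. For unweighted graphs, the adversarial stabilization time under proportional switching was characterized in \cite{PWgen} by following the flow of conflicts along the edges. Our upper bounds start from similar bookkeeping. We are not aware of an earlier upper bound for arbitrary weights in which the exponent decreases with $\lambda$.

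If any improvement allows a switch, then the sequential process is the flip local search for Max-Cut, where every run can be exponentially long \cite{SY}. Here the degree threshold is known. Poljak \cite{Pol} proved a quadratic upper bound for cubic graphs, and Monien and Tscheuschner \cite{MT} gave graphs of maximum degree four on which all runs are exponential. Michel and Scott \cite{MS} found a much simpler such family. Our threshold extends this dichotomy to all $\lambda$, and agrees with it for $\lambda<\frac13$. Related lower bounds hold for sparse constraint problems \cite{HHH,KV}, and the node-weighted problem is PLS-complete \cite{Fot}. These results allow arbitrarily small improvements.

Up to ties, the stable states of the proportional rule are the $\Lambda$-approximate pure equilibria of a cut game. For $\Lambda$ above a small constant, such states can be computed in polynomial time \cite{BCK,CJ}, by algorithms that are not confined to moves gaining a factor of $\Lambda$.

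Our constructions reuse several known ideas. A node driven by many equal neighbors, with one dissenting neighbor that rotates, comes from the control sequence of \cite{PW}. Nodes balanced at their switching threshold serve to detect much lighter nodes in \cite{PW,MS}. The completion signal returned by each level, and the use of three inputs with alternating signs, follow \cite{MS}. The handshake between consecutive stations in Section~\ref{sec:ben} is that of a Muller pipeline in asynchronous circuits; see \cite{Sut}.

\section{Models and Notation}

\paragraph*{Preliminaries and notation.}
We consider simple graphs on $n$ nodes without isolated nodes, and we denote the two colors by $+1$ and $-1$. Each edge $uv$ has a weight $w(uv)>0$. We write $W(v)$ for the total weight of the edges at $v$, and $q_v(u)=w(uv)/W(v)$ for the \emph{share} of $u$ at $v$. Non-neighbors have share $0$, and $q_v(U)=\sum_{u\in U}q_v(u)$. A \emph{state} is a coloring, and an edge is a \emph{conflict} if its endpoints have the same color. All implied constants are absolute, and an $O(\cdot)$ term may have either sign.

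\paragraph*{Switching rule.}
Given $\lambda\in(0,1)$, let
\[
\Lambda=\frac{1+\lambda}{1-\lambda},\qquad \delta=\frac{1-\lambda}{2}=\frac1{\Lambda+1}.
\]
A node $v$ is \emph{switchable} if its conflicts weigh at least $\Lambda$ times as much as its other edges. Equivalently, its non-conflicting neighbors have total share at most $\delta$. This is Rule II of \cite{PW}. When $v$ \emph{switches}, it takes the other color. A state without switchable nodes is \emph{stable}.

\paragraph*{Models.}
Starting from a given state, a player selects the switchable nodes that switch in each step. The \emph{stabilization time} is the number of steps until the state is stable. There are three models:
\begin{itemize}
\item \textbf{Sequential Adversarial (SA):} one node per step, and the player maximizes the time.
\item \textbf{Sequential Benevolent (SB):} one node per step, and the player minimizes the time.
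\item \textbf{Concurrent Benevolent (CB):} any nonempty set of switchable nodes per step, and the player minimizes the time.
\end{itemize}
Stabilization time can only decrease along this list. We therefore prove upper bounds in model SA and lower bounds in model CB.

\paragraph*{Followers and fixed nodes.}
If $q_v(p)\ge1-\delta$, then $v$ is a \emph{follower} of $p$: it is switchable exactly when $vp$ is a conflict. Two oppositely colored nodes that follow each other never switch, and we call them \emph{fixed}.

\section{Basic Observations}

\paragraph*{Node or edge weights.}
In a node-weighted graph, the share of a neighbor $u$ is proportional to a weight $w(u)>0$. As noted in \cite{PW}, this is the special case $w(uv)=w(u)w(v)$, so upper bounds for edge weights also cover node weights. The total weight of the conflicts decreases in each sequential step. Thus no state repeats, and a sequential process has fewer than $2^n$ steps.

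\paragraph*{Counting conflicts.}
Fix a sequential process, and let $s(v)$ be the number of switches of $v$. For a neighbor $u$, each switch of $v$ either creates or removes a conflict on $uv$. Let $a(v,u)$ count the switches that create one. The net number of conflicts that $v$ puts on this edge is then $f(v,u)=2a(v,u)-s(v)$.

\begin{lemma}\label{lem:count}
For every node $v$ and every edge $uv$:
\begin{enumerate}
\item[(a)] $|f(v,u)+f(u,v)|\le1$;
\item[(b)] $s(v)-2a(v,u)=-f(v,u)\le s(u)+1$;
\item[(c)] $\sum_x q_v(x)a(v,x)\le\delta s(v)$, or equivalently, $-\sum_x q_v(x)f(v,x)\ge\lambda s(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Creations and removals alternate on each edge, which gives (a). Part (b) follows since $f(u,v)\le s(u)$. Part (c) is the switching rule, summed over the switches of $v$.
\end{proof}

\section{Upper Bounds for the Adversarial Case}\label{sec:adv}

We prove two upper bounds, one for small degrees and one for all graphs.

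\begin{theorem}\label{thm:quad}
Let $\lambda\in(0,1)$. In an edge-weighted graph of maximum degree at most $\Lambda+2$, the stabilization time in model SA is at most $3n(n+1)$.
\end{theorem}

\begin{theorem}\label{thm:upper}
Let $\lambda\in(0,1)$. In any edge-weighted graph, the stabilization time in model SA is at most $2n^4\exp\big((2+O(\delta^{1/6}))\,\delta^2n\big)$.
\end{theorem}

The order of the first bound is optimal in model SA. Take a monochromatic path in which each node follows its predecessor. Moving the conflicts out through the last node, one after the other, takes $\binom n2$ steps.

\subsection{Small degrees}

The idea is that a node of small degree can only send many conflicts along an edge if it receives almost as many on each of some other edges, of at least the same total weight.

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
The assumption says that $(d-1)\delta\le1$ for every degree $d$ in the graph. Let $F(v)=\max_u f(v,u)$. We first show that $F(v)\le n$ for all $v$.

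Suppose not. Then there is an integer $t\ge1$ that is not a value of $F$, and for which $S=\{v:F(v)>t\}$ is nonempty. Call an ordered pair $(v,u)$ of neighbors a \emph{busy arc} if $f(v,u)\ge t$, and give it weight $w(uv)$. Every busy arc starts in $S$. We claim the following.
\begin{quote}
At each $v\in S$, the entering busy arcs weigh at least as much as the leaving ones. In case of equality, exactly one busy arc enters and at least two leave.
\end{quote}
Summing over $S$, the claim forces equality at every node of $S$, and it forces every busy arc to end in $S$. The number of busy arcs is then both equal to $|S|$ and at least $2|S|$, a contradiction.

To prove the claim, let $v\in S$ have degree $d$, and write $q=q_v$. If two neighbors satisfy $q(u)+q(u')>\delta$, then no switch of $v$ creates a conflict with both, so
\begin{equation}\label{eq:pair}
f(v,u)+f(v,u')\le0.
\end{equation}
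Choose a neighbor $y$ with $f(v,y)\ge t+1$, and note that $q(y)\le\delta$. Define the sets of neighbors
\[
Y=\{u:f(v,u)>0\},\qquad I=\{u\ne y: q(u)+q(y)>\delta\},
\]
and let $R$ contain the remaining neighbors. By \eqref{eq:pair} and Lemma~\ref{lem:count}(a), the sets $I$ and $Y$ are disjoint, and $(u,v)$ is busy for each $u\in I$. All busy arcs leaving $v$ end in $Y$.

The set $I$ is nonempty. Otherwise $1\le q(y)+(d-1)(\delta-q(y))$, but the right side is at most $\delta$ for $d\le2$, and less than $(d-1)\delta$ for $d\ge3$.

Assume first that $Y=\{y\}$. If $R$ is empty, then $q(I)=1-q(y)>q(y)$. If not, then $q(y)<\delta$ and $1\le|R|\le d-2$, so
\[
q(I)\ge1-q(y)-|R|(\delta-q(y))\ge1-|R|\delta\ge\delta>q(y).
\]
Now assume that $|Y|\ge2$. By \eqref{eq:pair}, any two nodes of $Y$ have total share at most $\delta$, and hence $2q(Y)\le|Y|\delta$. Therefore
\[
q(I)\ge1-|R|\delta-q(Y)\ge(|Y|+|I|-1)\delta-q(Y)\ge q(Y)+(|I|-1)\delta.
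\]
Equality in the claim thus requires that $|I|=1$, that no other busy arc enters $v$, and that all arcs from $v$ to $Y$ are busy. This proves the claim.

We conclude that $F\le n$, so $-f(v,u)\le n+1$ on every edge by Lemma~\ref{lem:count}(a). It remains to show $s(v)\le3(n+1)$. If $v$ has degree at least $4$, then $\delta\le\frac13$ and $\lambda\ge\frac13$, so this follows from Lemma~\ref{lem:count}(c). If some neighbor $u$ has share above $\delta$, then $a(v,u)=0$ and $s(v)=-f(v,u)$. In the remaining case, $v$ has three neighbors, each of share below $\frac12$. Every switch of $v$ then removes at least two conflicts, so $s(v)\le-\sum_uf(v,u)\le3(n+1)$.
\end{proof}

\subsection{Arbitrary degrees}

We need two lemmas. The first shows that each gap in the values of $s$ is bridged by a node with about $1/\delta$ or more neighbors below the gap, which switch almost as often as the node itself.

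\begin{lemma}\label{lem:gap}
Let $t\ge1$ be an integer such that no node switches exactly $t$ times, but some node switches more often. Then there is a node $v$ with $s(v)>t$ such that $q_v(u)\le\delta$ whenever $s(u)<t$, and
\[
\sum_{u:\,s(u)<t}q_v(u)s(u)\ge\lambda s(v)-1.
\]
In particular, $s(v)\le t/\lambda$.
\end{lemma}

\begin{proof}
Let $S=\{v:s(v)>t\}$. For neighbors $v\in S$ and $u\notin S$ we have $s(v)\ge s(u)+2$. Lemma~\ref{lem:count}(b) gives $a(v,u)>0$, so $q_v(u)\le\delta$. Next, Lemma~\ref{lem:count}(c) gives
\[
\lambda\sum_{v\in S}W(v)s(v)\le-\sum_{v\in S}\sum_u w(uv)f(v,u).
\]
By parts (a) and (b), an edge inside $S$ contributes at most its weight to the right side, and an edge to a node $u\notin S$ contributes at most $s(u)+1$ times its weight. The right side is thus at most $\sum_{v\in S}W(v)\big(1+\sum_{u\notin S}q_v(u)s(u)\big)$, and some $v\in S$ satisfies the stated inequality. Its left side is at most $t-1$, so $s(v)\le t/\lambda$.
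\end{proof}

For the leading constant, we also have to use the order of the switches in time. By Lemma~\ref{lem:count}(b), a node $v$ must create conflicts on $uv$ if $u$ is slower than $v$. The second lemma shows that, on average and up to an error term, $v$ must even pay for the lag of $u$ behind a faster node $v'$ that relies on the same neighbors.

\begin{lemma}\label{lem:share}
Let $\eta>0$, let $v,v'$ be nodes, and let $U$ be a set of nodes with $0<q_v(u)\le\delta$ and $q_{v'}(u)\ge\eta\delta$ for all $u\in U$. Then
\[
\sum_{u\in U}q_v(u)\big(s(v')-1-s(u)\big)\le2\sum_{u\in U}q_v(u)a(v,u)+\frac{2\delta}{\eta}\max\{0,\,s(v')-s(v)\}.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:count}(b) gives this inequality with the last term replaced by $q_v(U)(s(v')-s(v))$. We may thus assume that $s(v')>s(v)$ and $q_v(U)>2\delta/\eta$.

List the switches of $v$ and $v'$ in order of time, and label each with the color of the switching node before the switch. Split the list into maximal blocks of equal labels, and let $m$ be the number of blocks. The labels of a single node alternate, so a block contains at most one switch of each node. In particular, $m\ge s(v')$. From each block, select the switch of $v$ if there is one, and the switch of $v'$ otherwise. This selects all switches of $v$, and $m-s(v)$ switches of $v'$.

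For $u\in U$, let $b(u)$ count the selected switches of $v'$ that create a conflict with $u$. One switch of $v'$ does so for at most $1/\eta$ nodes of $U$, so
\[
\sum_{u\in U}q_v(u)b(u)\le\frac\delta\eta\,(m-s(v)).
\]
The selected labels alternate, and the color of $u$ differs from the label at exactly $a(v,u)+b(u)$ of the selected times. Hence $s(u)\ge m-1-2a(v,u)-2b(u)$, and we get
\[
\sum_{u\in U}q_v(u)\big(m-1-s(u)\big)\le2\sum_{u\in U}q_v(u)a(v,u)+\frac{2\delta}\eta\,(m-s(v)).
\]
Since $q_v(U)>2\delta/\eta$, this remains true when $m$ is decreased to $s(v')$ on both sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $\delta$ is at least some absolute constant, then the bound $2^n$ suffices. If $n\le1/\delta$, then Theorem~\ref{thm:quad} applies. So let $\delta$ be small and $n>1/\delta$. Define
\[
\epsilon=\delta^{1/6},\qquad \tau_j=n^3e^{j\epsilon\delta}\quad(j\ge0).
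\]
We may assume that $\max_v s(v)\ge\tau_0$. Let $J$ be the largest index with $\tau_J\le\max_v s(v)$. The process has at most $n\tau_{J+1}\le2n^4e^{J\epsilon\delta}$ steps, so it suffices to show
\begin{equation}\label{eq:goal}
\epsilon J\le(2+O(\epsilon))\,\delta n.
\end{equation}

\emph{Selecting the nodes.}
The interval $[\tau_j,\tau_{j+1})$ has length at least $n^3\delta^{7/6}\ge n+1$, so it contains an integer $t_j$ that is not a value of $s$. For $0\le j<J$, let $v_j$ be the node given by Lemma~\ref{lem:gap} for $t_j$. These nodes need not be distinct. Write $s_j=s(v_j)$ and $q_j=q_{v_j}$, so that $\tau_j+1\le s_j\le\tau_{j+1}/\lambda$. Define
\[
B_j=\{u:\tau_je^{-\delta/\epsilon}\le s(u)<t_j\},\qquad U_j=\{u\in B_j:q_j(u)\ge\epsilon^2\delta\}.
\]
For each node $u$, the indices $j$ with $u\in B_j$ lie among at most $\epsilon^{-2}+2\le3\epsilon^{-2}$ consecutive integers. Since $\delta s_j\ge1$, Lemma~\ref{lem:gap} gives
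\[
1-3\delta\le q_j(B_j)+(1-q_j(B_j))\,e^{-\delta/\epsilon}.
\]
With $1-e^{-\delta/\epsilon}\ge\delta/(2\epsilon)$, we obtain $q_j(B_j)\ge1-6\epsilon$. Therefore
\begin{equation}\label{eq:mass}
\sum_{j<J}q_j(U_j)\ge(1-6\epsilon)J-\epsilon^2\delta\sum_{j<J}|B_j|\ge(1-6\epsilon)J-3\delta n.
\end{equation}

\emph{Bounding the reuse of a node.}
For $u\in\bigcup_jU_j$, let $\ell(u)$ be the number of sets $U_j$ that contain $u$, and let $i(u)$ be the largest index of such a set. The smallest such index is at most $i(u)-\ell(u)+1$, so $s(u)<\tau_{i(u)-\ell(u)+2}$. This implies $s_{i(u)}-1\ge s(u)e^{(\ell(u)-2)\epsilon\delta}$. We also have $s_{i(u)}-1\ge s(u)$. Hence for every $u\in U_j$,
\begin{equation}\label{eq:lag}
s_{i(u)}-1-s(u)\ge(\ell(u)-2)\,\epsilon\delta\,\tau_je^{-\delta/\epsilon}.
\end{equation}

Fix $j$, and split $U_j$ into $O(\epsilon^{-2})$ classes according to the value $i=i(u)$. Apply Lemma~\ref{lem:share} to each class, with $v=v_j$, $v'=v_i$ and $\eta=\epsilon^2$. As $i-j=O(\epsilon^{-2})$, we have $s_i-s_j\le O(\delta/\epsilon)\tau_j$. The error terms thus add up to $O(\delta^2\epsilon^{-5})\tau_j=O(\epsilon\delta)\tau_j$. With Lemma~\ref{lem:count}(c), we obtain
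\[
\sum_{u\in U_j}q_j(u)\big(s_{i(u)}-1-s(u)\big)\le2\delta s_j+O(\epsilon\delta)\tau_j\le(2+O(\epsilon))\,\delta\tau_j.
\]
Together with \eqref{eq:lag}, this gives
\begin{equation}\label{eq:reuse}
\sum_{u\in U_j}q_j(u)\ell(u)\le\frac{2+O(\epsilon)}{\epsilon}.
\end{equation}

\emph{Counting the nodes.}
We have $q_j(u)\le\delta$ on $U_j$, and $1/\ell\ge\epsilon-\epsilon^2\ell/4$ for all $\ell>0$. By \eqref{eq:mass} and \eqref{eq:reuse},
\[
\delta n\ge\sum_{j<J}\sum_{u\in U_j}\frac{q_j(u)}{\ell(u)}\ge\epsilon\big((1-6\epsilon)J-3\delta n\big)-\big(\tfrac12+O(\epsilon)\big)\epsilon J.
\]
Rearranging gives \eqref{eq:goal}.
\end{proof}

\section{Benevolent Case}\label{sec:ben}

For the lower bounds, let $k=\lfloor\Lambda\rfloor+2$. Then $k\ge3$ and $\Lambda<k-1\le1/\delta$, and $k+1$ is the smallest degree not covered by Theorem~\ref{thm:quad}.

\begin{theorem}\label{thm:node}
For every $\lambda\in(0,1)$ and $n\ge2$, there is a node-weighted graph on $n$ nodes with maximum degree at most $k+1$, and an initial state, with stabilization time $\Omega\big(\exp\big(\frac{2}{3+7\delta}\,\delta^2n\big)\big)$ in model CB.
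\end{theorem}

\begin{theorem}\label{thm:edge}
For every $\lambda\in(0,1)$ and $n\ge2$, there is an edge-weighted graph on $n$ nodes with maximum degree at most $k+1$, and an initial state, with stabilization time $\Omega\big(\exp\big((2-O(\sqrt\delta))\,\delta^2n\big)\big)$ in model CB.
\end{theorem}

Substituting $\delta=\frac{1-\lambda}2<\frac12$ into the four theorems gives our main result.

\begin{corollary}\label{cor:main}
Fix $\lambda\in(0,1)$, one of the three models, and either node or edge weights. Let $T$ be the largest stabilization time in graphs with $n\ge2$ nodes and maximum degree at most $\Delta$, where $\Delta\ge2$.
\begin{enumerate}
\item[(a)] If $\lambda\ge\frac{\Delta-3}{\Delta-1}$, then $T\le3n(n+1)$.
\item[(b)] If $\lambda<\frac{\Delta-3}{\Delta-1}$, then $\frac1{13}(1-\lambda)^2n-O(1)\le\ln T\le O\big((1-\lambda)^2n+\log n\big)$.
\item[(c)] In case (b) with edge weights, $\ln T=\big(\frac12+O((1-\lambda)^{1/6})\big)(1-\lambda)^2n+O(\log n)$.
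\end{enumerate}
\end{corollary}

We do not determine the exact exponent for a fixed $\lambda$. For node weights, our bounds only place the leading constant in (c) between $\frac16$ and $\frac12$.

The rest of this section proves Theorem~\ref{thm:node}, and Appendix~\ref{app} proves Theorem~\ref{thm:edge}. Both graphs consist of levels, each starting with a node called its \emph{hub}. A level ensures that the next hub switches $k$ times, or about $k$ times, for two fewer switches of its own hub.

\paragraph*{The graph.}
There are $L$ levels. A level consists of a hub $v$, of $k$ \emph{stations} $(g_j,h_j,u_j)$ with indices $1,\dots,k$ taken modulo $k$, and of three nodes $e,d,z$. A superscript $+$ refers to the next level. The \emph{main edges}, written from parent to child, are
\begin{gather*}
v\to g_1\to h_1\to g_2\to h_2\to\dots\to g_k\to h_k,\\
h_j\to u_j\to v^+\quad(1\le j\le k),\qquad h_1\to e\to d\to z.
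\end{gather*}
The nodes $g_j$ and $e$ are called \emph{gates}. Gate $g_j$ has \emph{sensor edges} to $u_{j+1}$ and to $z^+$, and gate $e$ has a sensor edge to $u_k$.

After the last level we add a \emph{sink}, which consists only of a hub $v^+$ and its child $z^+$. We also attach a very heavy leaf of the opposite color to the first hub, making this hub fixed. Hubs and the nodes $z$ have degree at most $k+1$, and all other nodes have degree at most $4\le k+1$. The graph has $(3k+4)L+3$ nodes.

\paragraph*{The weights.}
We choose node weights with the following properties.
\begin{enumerate}
\item[(W1)] Each node $h_j$, $u_j$, $d$ and $z$ is a follower of its parent.
\item[(W2)] A hub $v^+$ is switchable exactly if it is in conflict with at least $k-1$ of its $k$ parents.
\item[(W3)] A gate is only switchable if it is in conflict with its parent. If it is in conflict with its parent but not with its child, then it is switchable exactly if all its sensor edges are conflicts.
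\end{enumerate}
Call the nodes $g_j,u_j,e,z$ \emph{light} and the nodes $v,h_j,d$ \emph{heavy}. Main edges join a light node to a heavy node, and sensor edges join two light nodes.

Fix $\rho>0$ with $3\rho\Lambda\le1$ and $\Lambda(1+\rho)\le k-1$. List the light nodes level by level, in the order $g_1,\dots,g_k,e,z,\{u_1,\dots,u_k\}$, and end with the node $z$ of the sink. Give each entry $\rho$ times the weight of the previous entry, where all $u_j$ in a level get the same weight. This ensures (W1) for $h_j$ and $d$, which have at most three children. It also ensures (W2). Indeed, $k-1$ conflicting parents suffice by the choice of $\rho$, and fewer do not, since $k-2+\rho<2\Lambda$.

We assign the heavy weights from the sink backwards. The hub of the sink is made heavy enough for its child to follow it. In a level, we choose $w(v)$, and then define the other heavy weights along the main edges. If a gate has parent $p$ and child $c$, and its sensor neighbors weigh $S$ in total, then we set
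\[
w(c)=\frac{w(p)+S}{\Lambda}.
\]
This is exactly the second statement of (W3). All heavy weights of the level tend to infinity with $w(v)$, while $w(v^+)$ and the light weights are already fixed. For large $w(v)$, we thus get (W1) for $u_j$ and $z$. We also get $w(c)+S<\Lambda w(p)$ at each gate, which is the first statement of (W3).

\paragraph*{Signals and the initial state.}
The \emph{signal} of a node $g_j$, $u_j$ or $d$ is its color, and the signal of a node $v$, $h_j$, $e$ or $z$ is the negative of its color. We say that two nodes \emph{agree} or \emph{differ} according to their signals. The edges $g_ju_{j+1}$, the edges $h_1e$, and the edge within the sink are conflicts when their endpoints agree. All other main and sensor edges are conflicts when their endpoints differ.

Initially, the three nodes of station $2$ have signal $+1$ in every level, and all other signals are $-1$.

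\paragraph*{Rounds.}
Each switch of $z^+$ starts a new \emph{round} of the level. Every round has a \emph{blocked station} $b$. We set $b=2$ before the first round, and decrease $b$ by one modulo $k$ at the start of each round. We also define the sequences
\[
P_j=(g_j,h_j,g_{j+1},h_{j+1},u_{j+1})\quad(j<k),\qquad P_k=(g_k,h_k,u_k,e,d,z,v,g_1,h_1,u_1).
\]

\begin{lemma}\label{lem:inv}
In every state reachable in model CB, each level satisfies the following, where $\sigma$ is the signal of $z^+$.
\begin{enumerate}
\item[(I1)] The signal changes at most once along each sequence $P_j$.
\item[(I2)] All of station $b$ has signal $-\sigma$, and all of station $b+1$ has signal $\sigma$. In each station, the nodes of signal $\sigma$ form a prefix of $(g_j,h_j,u_j)$. If $v^+$ has signal $\sigma$, then so do all nodes of all stations except $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements hold initially. Assume that they hold in all levels in some state. By (I1), no gate is in conflict with both its parent and its child. So (W3) and (I1) give
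\begin{equation}\label{eq:gates}
\begin{aligned}
g_j\text{ is switchable}&\iff g_j\text{ differs from its parent and from }z^+\text{, and agrees with }u_{j+1},\\
e\text{ is switchable}&\iff e\text{ differs from }u_k.
\end{aligned}
\end{equation}
In particular, the gates $g_j$ can only switch to signal $\sigma$. By the prefix property, the same holds for $h_j$ and $u_j$. Gate $g_b$ is not switchable, since it differs from $u_{b+1}$. By (W2), the hub $v^+$ is switchable exactly if it has signal $-\sigma$ and all $u_j$ with $j\ne b$ have signal $\sigma$. Hence a step in which $z^+$ does not switch preserves (I2).

The node $z^+$ is only switchable if it agrees with $v^+$. In the sink this is (W1). Elsewhere, $z^+$ must differ from $d^+$, and we apply (I1) in the next level. So if $z^+$ switches, then all stations except $b$ have signal $\sigma$, and neither $v^+$ nor any station node is switchable. After the step, (I2) holds with $-\sigma$ and $b-1$.

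Finally, consider a sequence $P_j$. Its first node is only switchable if it agrees with the last one, in which case the signal is constant along $P_j$. Any other node is only switchable if it differs from its predecessor in $P_j$. For $v$, this was shown above in the previous level, or $v$ is fixed. Thus at most one node of $P_j$ is switchable, and its switch preserves (I1).
\end{proof}

The proof also describes a completed round: $v^+$ switches once, stations $b$ and $b+1$ do not switch, and the nodes of all other stations switch once. We now show that the player cannot stop early.

\begin{lemma}\label{lem:gain}
In every process in model CB that reaches a stable state, each level satisfies $s(v^+)\ge2$ and $s(v^+)\ge\frac k{k-2}\,s(v)$.
\end{lemma}

\begin{proof}
We go through the levels backwards, and also show that $v^+$ differs from $z^+$ in the stable state. In the sink this holds by (W1). Assume that it holds for the nodes $v^+$ and $z^+$ following some level. Then this level is in an unfinished round, with parameters $\sigma$ and $b$, and $s(v^+)$ is the number of its completed rounds.

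By stability, the three nodes of each station agree. As $v^+$ is not switchable, some station other than $b$ has signal $-\sigma$. Let $m$ be the first one in the cyclic order $b+2,\dots,b-1$. Then station $m-1$ has signal $\sigma$. Moreover, station $m+1$ has signal $-\sigma$. Indeed, it started the round with this signal, $g_m$ has kept this signal throughout the round, and by (I1), $g_{m+1}$ can only switch when it differs from $g_m$.

Since $g_m$ is not switchable, \eqref{eq:gates} shows that it agrees with its parent. The parent is therefore not $h_{m-1}$, so $m=1$ and $v$ has signal $-\sigma$. Station $k$ has signal $\sigma$, and by stability, so do $e$, $d$ and $z$. Thus $v$ differs from $z$, as required for the previous level.

By (I1), $v$ only switches when it agrees with $g_1$, while $g_1$ only switches when they differ. They agree at the start and at the end, so $s(v)=s(g_1)$. This is the number of completed rounds with $b\notin\{1,k\}$. The values of $b$ in successive rounds are $1,k,k-1,\dots,2$, repeated periodically. Hence $s(v)\le\frac{k-2}{k}s(v^+)$. Finally, $m=1$ implies $b\notin\{1,k\}$ in the unfinished round, so at least two rounds are completed.
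\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:node}]
By Lemma~\ref{lem:gain}, the hub of the sink switches at least $2(\frac k{k-2})^{L-1}$ times, and each of these switches needs its own step. Take $L=\lfloor\frac{n-5}{3k+4}\rfloor$, and put the remaining nodes on a separate path without conflicts. If $L<1$, then a path that needs one step proves the claim instead. The theorem follows from $\frac{k}{k-2}\le3$ and
\[
\frac1{3k+4}\,\ln\frac k{k-2}\ge\frac2{(k-1)(3(k-1)+7)}\ge\frac{2\delta^2}{3+7\delta}.\qedhere
\]
\end{proof}

\appendix

\section{Details of the Edge-Weighted Construction}\label{app}

We now prove Theorem~\ref{thm:edge}. By Theorem~\ref{thm:node}, we may assume that $k$ exceeds a large absolute constant. Let $r$ be the smallest even integer with $r^2+1\ge k$, and let $K=r^2+1$. Then $K$ is odd, and $K=k+O(\sqrt k)$.

Section~\ref{sec:ben} spent three nodes on each parent of the next hub. Here we place these parents on a single path, fold the path into $r$ rows, and control a whole column at once. The control then needs only $O(r)$ further nodes.

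\paragraph*{Guarded nodes.}
The following lemma lets us impose any threshold condition on a node that would otherwise follow its parent.

\begin{lemma}\label{lem:guard}
Let $y$ have an edge to a parent $p$, let its other edges have given weights of total $B$, and let $0\le\theta\le B$. We can choose $w(yp)$ and join $y$ to two fixed nodes such that $y$ is switchable exactly if $yp$ is a conflict and the conflicts among the given edges weigh at least $\theta$.
\end{lemma}

\begin{proof}
Take $w(yp)=P>B/\delta$, and join $y$ to a fixed node of each color with weight
\[
Q=\frac{\delta P+\theta-(1-\delta)B}{1-2\delta}>0.
\]
Then $y$ needs conflicts of weight $(1-\delta)(P+2Q+B)=P+Q+\theta$ to switch. The fixed nodes always contribute exactly $Q$, and $B<P$.
\end{proof}

A \emph{guarded node} has a parent, a set of neighbors called its \emph{inputs}, and a threshold. We will choose weights such that it is switchable exactly if it is in conflict with its parent and with at least the threshold number of inputs.

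Every node that is not fixed gets a \emph{sign} $\pm1$, and its \emph{signal} is its sign times its color. An input of $y$ is \emph{positive} if its sign is opposite to that of $y$, and \emph{negative} otherwise. So when $y$ is about to switch to signal $\sigma$, a positive input counts if it has signal $\sigma$, and a negative input counts if it has signal $-\sigma$.

\paragraph*{The chain.}
A level has a hub $v$ of sign $-1$, with a child $x_1$. The \emph{chain} is the path
\[
x_1,\ \ \underbrace{a_1,c_1,x_2,\dots,x_{r+1}}_{\text{row }1},\ \ \underbrace{a_2,c_2,x_{r+2},\dots,x_{2r+1}}_{\text{row }2},\ \ \dots,\ \ \underbrace{a_r,c_r,x_{K-r+1},\dots,x_K}_{\text{row }r},
\]
where each node is the parent of the next. The $x_j$ are the \emph{control nodes}, and $a_i,c_i$ are the \emph{copies} of the control node preceding $a_i$. The nodes $a_i$ have sign $-1$, and the other chain nodes have sign $+1$. Thus a copy is in conflict with its parent if their signals differ. A control node other than $x_1$ is in conflict with its parent if their signals are equal.

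The nodes in the rows are called \emph{cells}. They form $r+2$ \emph{columns} of size $r$, named $A,C_0,C_1,\dots,C_r$ from left to right. The next hub $v^+$ has the parents $x_1,\dots,x_k$, and it will satisfy (W2).

\paragraph*{The tracks.}
The chain is controlled by two further paths, along which the signs alternate and each node is the parent of the next:
\begin{align*}
\text{main track:}&\quad v,\ x_1,\ \beta,\ \text{sweep }0,\ p,\ y_{\rm out},\ z;\\
\text{side track, attached to }p\text{:}&\quad y_{\rm in},\ \beta',\ \text{sweep }1,\ \text{sweep }2,\ \beta''.
\end{align*}
A \emph{sweep} contains a \emph{tap} and then a \emph{checkpoint} for each column, in the order
\[
C_r,\ C_{r-1},\ \dots,\ C_1,\ A,\ C_0,
\]
and it ends with a \emph{return checkpoint}. A change of signal travelling along a track is called a \emph{token}. If the token sets the signals to $\sigma$, then the \emph{target} of sweeps $0$ and $2$ is $\tau=\sigma$, and the target of sweep $1$ is $\tau=-\sigma$.

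The guarded nodes are the following. All other track nodes, except for the hub, follow their parents.
\begin{itemize}
\item A cell has threshold $2$. Its inputs are the three taps of its column: positive in sweeps $0$ and $2$, and negative in sweep $1$. If the taps have signals $t_0,t_1,t_2$, then the cell can only switch to the majority of $t_0,-t_1,t_2$. We call this value the \emph{command} of the column.
\item A checkpoint of a column has threshold $r$. Its inputs are the $r$ cells of the column and their $r$ parents. We choose its sign such that, when a token waits in front of it, it has the color of a cell of that column with signal $\tau$. This choice does not depend on $\sigma$.
\item A return checkpoint has threshold $1$ and the single input $z^+$, which is negative in sweep $1$ and positive otherwise. It thus waits until $z^+$ has signal $\tau$.
\item The node $y_{\rm in}$ has threshold $2$, the positive input $\beta$, and the negative input $x_K$.
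\item The node $y_{\rm out}$ has threshold $2$, the positive inputs $x_K$ and $\beta''$, and the negative input $\beta'$.
\end{itemize}
We give $z$ sign $+1$. The requirements above then prescribe at most one sign for each track node after $x_1$. We meet them by inserting one extra follower in front of a node where needed.

After $L$ levels, we add a sink consisting of a hub $v^+$ and its follower $z^+$, with signs $-1$ and $+1$. The first hub follows a fixed node with which it is initially in conflict, so it switches exactly once.

\paragraph*{The weights.}
The edges from guarded track nodes to their inputs get weight $1$, and so does the edge within the sink. We then process the hub of the sink, and the levels from last to first. In each level, we go backwards along the cells, then along the side track, and then along the main track. When we reach a node, all its edges have weights, except for its parent edges and, for a cell, its three input edges.
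\begin{itemize}
\item A follower gets a sufficiently heavy parent edge.
\item A hub with $k$ parents gets equal, sufficiently heavy parent edges. This gives (W2), as in Section~\ref{sec:ben}.
\item If the edges already weighted at a cell have total weight $B_0$, then its input edges get weight $B_0+1$ each. We apply Lemma~\ref{lem:guard} with $\theta=2(B_0+1)$.
\item For a guarded track node, we apply Lemma~\ref{lem:guard} with $\theta$ equal to its threshold.
\end{itemize}
A guarded track node then behaves as specified unless it is in conflict with both its parent and its child. We will see that a track never carries two tokens, so this does not occur. All other nodes behave as specified in every state.

One pair of fixed nodes serves up to $r$ guarded nodes, so a level needs $O(r)$ such pairs. A level thus has $K+O(r)$ nodes. Hubs have degree at most $k+1$, and all other degrees are $O(r)$, which is less than $k$.

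\paragraph*{A single sweep.}
The chain is in \emph{position $j$ with majority $\sigma$} if $x_j$ has signal $-\sigma$, all other control nodes have signal $\sigma$, and each copy has the signal of its control node. Positions are taken modulo $K$. In such a state, no cell of signal $-\sigma$ is in conflict with its parent. So if all commands are $\sigma$, then no cell is switchable.

\begin{lemma}\label{lem:sweep}
Let the chain be in position $j$ with majority $-\tau$, and let all commands be $-\tau$. Assume that $x_1$ now switches if $2\le j\le K-1$, and keeps its signal if $j\in\{1,K\}$. Assume that a token then enters a sweep with target $\tau$, and that the only further changes to $x_1$ and the commands are that each tap sets the command of its column to $\tau$.

Then under any schedule, the state is not stable before the token reaches the return checkpoint. At that time, the chain is in position $j+1$ with majority $\tau$. Meanwhile, control nodes only switch to signal $\tau$.
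\end{lemma}

\begin{proof}
We use induction over the columns, in the order of the sweep.

In a column whose tap has not switched, only cells of signal $\tau$ could switch. These can only be $x_j$ and its copies. None of them is in conflict with its parent: the parent of a cell $x_j$ comes later in the sweep and is unchanged, and the parents of the copies keep signal $\tau$. So the column does not change before its tap switches.

When the tap switches, the cells of signal $-\tau$ that are in conflict with their parents become switchable. In the columns $C_r,\dots,C_1$, the parent of $x_m$ still has the original signal of $x_{m-1}$. So all cells of these columns become switchable, except for $x_j$ and $x_{j+1}$. In the columns $A$ and $C_0$, the switchable cells are those whose signal differs from the new signal of their parent.

Let $\gamma$ be the color to which the cells of the current column switch. No cell of color $\gamma$ is in conflict with its parent. Hence a cell and its parent include no node of color $\gamma$ if the cell is switchable, and exactly one such node otherwise. The waiting checkpoint has color $\gamma$ and threshold $r$, so it lets the token pass exactly when no cell of the column is switchable.

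The only cells left with signal $-\tau$ are among $x_{j+1}$ and its copies. The parent of a cell $x_{j+1}$ keeps signal $\tau$, and the parents of the copies keep signal $-\tau$. So a finished column does not change again during the sweep. At the end, the chain is in position $j+1$.
\end{proof}

\paragraph*{Passes.}
The sink is \emph{idle with signal $\sigma$} if both its nodes have signal $\sigma$. A level is idle with signal $\sigma$ if its main track has signal $\sigma$, its side track has a constant signal, its chain is in a position $j\in\{2,\dots,K-1\}$ with majority $\sigma$, and the next level is idle with signal $\sigma$. Initially, every level is idle with signal $-1$, its side track has signal $-1$, and its chain is in position $K-1$.

A \emph{pass} of a level lasts from a switch of $v$ until the next switch of $z$. It is \emph{long} if it starts in position $K-1$, and \emph{short} otherwise.

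\begin{lemma}\label{lem:pass}
Assume that $v$ never switches again during a pass. Then under any schedule, the state is not stable during a pass, and the level is idle between passes. A short pass increases the position by one and switches $v^+$ once. A long pass ends in position $2$ and switches $v^+$ three times. The hub $v^+$ never switches again during a pass of the next level.
\end{lemma}

\begin{proof}
We use induction from the sink backwards, and within a level, induction over the passes. A pass of the sink just consists of its hub switching and its follower doing the same.

We first note when the side track can start. The node $y_{\rm in}$ can only switch to a signal $\sigma$ if $\beta$ and $p$ have signal $\sigma$ and $x_K$ has signal $-\sigma$. The nodes $\beta$ and $p$ differ while the token is between them, and $\beta$ agrees with $x_K$ from the end of a pass until $\beta$ switches again. So $y_{\rm in}$ can only switch during a pass, after $p$ has switched. In particular, no node of an idle level is switchable, except possibly its hub.

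Consider a pass in which $v$ switches to $\sigma$. While the side track has a constant signal, we have $t_1=t_2$, so each command equals $t_0$. Thus Lemma~\ref{lem:sweep} applies to sweep $0$.

In any sweep covered by Lemma~\ref{lem:sweep}, the control nodes only switch to the target $\tau$, and all but one of them end up with this signal. By (W2), $v^+$ becomes switchable to $\tau$, and it cannot switch back during the sweep. The return checkpoint holds the token until $z^+$ has signal $\tau$. By induction, this does happen, and the next level is then idle with signal $\tau$. So the sweep contains exactly one pass of the next level, which is complete and not interrupted by $v^+$.

If the pass is short, then $x_K$ has signal $\sigma$ after sweep $0$, so $y_{\rm in}$ cannot switch. At $y_{\rm out}$, the input $x_K$ counts, and so does exactly one of $\beta'$ and $\beta''$. The token reaches $z$, and the level is idle again.

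Now let the pass be long. The first pass is long, and consecutive long passes are $K-2$ passes apart. As $K-2$ is odd, their signals alternate. The side track only changes in long passes, so it currently has signal $-\sigma$. After sweep $0$, the chain is in position $K$, so $x_K$ has signal $-\sigma$. Hence $y_{\rm in}$ becomes switchable once $p$ has switched, and a token enters the side track. Before $\beta'$ switches, it is the only input that counts at $y_{\rm out}$. From then until $\beta''$ switches, only $x_K$ can count. So the main token waits at $y_{\rm out}$.

During this time $t_0=\sigma$ in every column. The tap in sweep $1$ therefore changes the command to $-\sigma$, and the tap in sweep $2$ changes it back to $\sigma$. The node $x_1$ does not switch, so Lemma~\ref{lem:sweep} applies to these sweeps with $j=K$ and $j=1$. They leave the chain in position $2$ with majority $\sigma$. After $\beta''$ switches, both $x_K$ and $\beta''$ count at $y_{\rm out}$. The main token reaches $z$, and the level is idle again. In neither kind of pass does a track carry two tokens.
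\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
The first hub switches once, so the assumption of Lemma~\ref{lem:pass} holds in the first level, and hence in every level. The first pass of a level is long, and so is every $(K-2)$-th pass after it. In any process that reaches a stable state, we thus have
\[
s(v^+)=s(v)+2\left\lceil\frac{s(v)}{K-2}\right\rceil\ge\frac K{K-2}\,s(v).
\]
The hub of the sink therefore switches at least $e^{2L/K}$ times. Taking as many levels as fit, and treating the remaining nodes and small $n$ as in Theorem~\ref{thm:node}, we get $L\ge n/(K+O(r))-O(1)$. Both $K$ and $K+O(r)$ equal $(1+O(\sqrt\delta))/\delta$, and so $2L/K\ge(2-O(\sqrt\delta))\,\delta^2n-O(1)$.
\end{proof}

\end{document}
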